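\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\Ua}{{\mathcal U}_a}
\newcommand{\Madd}{{\mathcal M}^{add}_{dg}}
\newcommand{\Hmo}{\mathsf{Hmo}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Sp}{\mathsf{Sp}}
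\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Co-representability via a simplicial homotopy]
{Co-representability of $K$-theory via a simplicial homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tabuada's theorem that connective $K$-theory is
co-representable in the target of the universal additive invariant of dg
categories. Neither the additivity theorem nor the fibration theorem is
assumed. The main step is one simplicial homotopy, defined by restricting
diagrams along maps of posets. It slides the target of a morphism of filtered
objects past its source, where the morphism vanishes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Dg categories play the role of spaces in non-commutative algebraic geometry,
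and one studies them through invariants such as $K$-theory and cyclic homology.
These invariants invert Morita equivalences, preserve filtered colimits and
turn split short exact sequences into direct sums. Tabuada \cite{Tab}
constructed the universal invariant $\Ua$ with these properties. His main
theorem states that the spectra of morphisms in its target $\Madd$ are given by
Waldhausen's $K$-theory.

In this article we give a simpler proof of that theorem. The theorem implies
Waldhausen's additivity theorem for dg categories, so any proof has to
establish additivity or quote it. We establish it by the following observation.
Let $f:X\to Y$ be a morphism between filtered objects with $2m+1$ steps. Keep
the lowest $m$ steps of $X$ and of $Y$, and then move the chosen part of $Y$,
one index at a time, to the highest $m$ steps. At each stage $f$ induces a
morphism. At the last stage this morphism is zero, because $f$ respects the
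filtrations. So inside the $S_\bullet$-construction every arrow can be deformed
to a zero arrow, and this is the additivity theorem.

The proof in \cite{Tab} quotes the additivity and fibration theorems of
\cite{Wald}. It also approximates split exact sequences by finite ones, by
means of a model structure on upper triangular dg categories.
Blumberg--Gepner--Tabuada \cite{BGT} and Hoyois--Scherotzke--Sibilla \cite{HSS}
extended the result to stable $\infty$-categories, and Barwick \cite{Barwick}
approached universality through Goodwillie calculus. The shortest
self-contained treatment of additivity and universality that we know is that of
Hebestreit--Lachmann--Steimle \cite{HLS}. They prove additivity by identifying
the span category of the arrow category with that of the twisted arrow category
and then applying Quillen's Theorem~A. The argument closest to ours is
Grayson's \cite{Grayson}, which we discuss in section~\ref{ack}. Our proof uses
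no span categories, no Theorem~A or~B, no fibration theorem and no
approximation of exact sequences.

In section~\ref{pre} we list the facts on dg categories that we assume and
define $K$-theory. In section~\ref{split} we reduce questions on split short
exact sequences to the category of arrows $\cc^{[1]}$. In section~\ref{add} we
write down the homotopy, which gives an equivalence
$$|\Phi S_\bullet(\cc^{[1]})|\stackrel{\sim}{\longrightarrow}
|\Phi S_\bullet(\cc\times\cc)|$$
for every functor $\Phi$ from dg categories to spaces. In section~\ref{univ} we
define $\Ua$, and in section~\ref{corepsec} we deduce the main theorem from the
Yoneda lemma.

Let $\ca$ and $\cb$ be small dg categories, with $\ca$ Morita equivalent to a
finite cell dg category. As in \cite{Tab}, $K^c$ denotes the connective
$K$-theory spectrum indexed so that its zeroth space is $|N.wS_\bullet(-)|$.

\begin{theorem}[\ref{corep}; {\cite[Theorem 16.10]{Tab}}]
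There is a natural equivalence of spectra
$$\Hom^{\Sp}(\Ua(\ca),\Ua(\cb)[1])\simeq K^c(\rep_{mor}(\ca,\cb))\,.$$
\end{theorem}

\begin{remark}
For $\ca=k$ this says that $\Ua(k)$ co-represents $K$-theory. In particular
$K_n(\cb)$ is the group of morphisms $\Ua(k)\to\Ua(\cb)[-n]$ in the
triangulated category underlying $\Madd$.
\end{remark}

We work with $\infty$-categories. In section~\ref{model} we check that our
$\Madd$ is the one presented by the Quillen model of \cite{Tab}, and in
section~\ref{concl} we comment on the scope of the argument. No result of
\cite{Tab} is used.

\section{Acknowledgments}\label{ack}

Several of the ideas below come from earlier work. Proving additivity by an
explicit homotopy on the edgewise subdivision is Grayson's idea \cite{Grayson},
which Coley adapted to derivators \cite{Coley}. Grayson's homotopy is built
from a cofibre sequence of functors. We use the connecting morphism of the
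sequence instead, as \cite{HLS} also does, and the homotopy then reduces to a
restriction of diagrams. We have not found this form of it in the literature.
That additivity is a property of $S_\bullet$ itself, valid for very general
functors $\Phi$, was observed by McCarthy \cite{McCarthy}.

The plan of section~\ref{corepsec}, which is to identify $\Ua(\cb)$ with a
presheaf of $K$-theory spectra, is Tabuada's and is also followed in
\cite{BGT,HSS}. Lemma~\ref{criterion} is a variant of
\cite[Proposition 1.3.2]{Wald}; see also \cite[\S2]{HLS}. Lemma~\ref{bar}
expresses the familiar fact that an additive functor turns $S_\bullet$ into a
bar construction. Passing from finite to arbitrary objects through one
universal sequence, as in proposition~\ref{Uadd}, also occurs in
\cite{Matsukawa}.

\section{Preliminaries}\label{pre}

Fix a commutative ring $k$. We use $\infty$-categories as in \cite{HTT}, and
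write $|Y|$ for the colimit of a simplicial object $Y$.

Let $\Hmo$ be the $\infty$-category obtained from small dg $k$-categories by
inverting the Morita equivalences. In $\Hmo$ a dg category is identified with
its dg category of perfect modules, so it has a zero object, sums and cones. A
\emph{finite cell} dg category is one that is freely generated, as a graded
category, by finitely many objects and morphisms $f_1,\dots,f_s$, where each
$df_t$ involves only $f_1,\dots,f_{t-1}$. We call a dg category \emph{finite}
if it is Morita equivalent to such a one. The finite dg categories span a full
subcategory $\Hmo_f\subset\Hmo$.

We assume the following standard facts, none of which concerns $K$-theory.

\begin{itemize}
\item[P1)] The $\infty$-category $\Hmo$ is complete, cocomplete and pointed.
Finite dg categories are compact in $\Hmo$, and every dg category is a filtered
colimit of finite ones \cite{IMRN}, \cite[\S2]{TV}.
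\item[P2)] The derived tensor product makes $\Hmo$ closed symmetric monoidal,
with unit $k$. The internal Hom is $\rep(\ca,\cb)=\rep_{mor}(\ca,\cb)$, the dg
category of cofibrant bimodules that are perfect over $\cb$ at each object of
(a cofibrant resolution of) $\ca$. The space $\Map(\ca,\cb)$ is the nerve of
the category of weak equivalences between such bimodules
\cite[Theorems 4.2 and 6.1]{Toen}, \cite[Corollary 5.10]{IMRN}.
\item[P3)] The inclusion of a thick dg subcategory is a monomorphism in $\Hmo$,
and a morphism factors through it if it does so on objects
\cite[Lemma 2.4]{Toen}. Hence a diagram in $\Hmo$ restricts uniquely to any
family of thick subcategories that it preserves.
\end{itemize}

\begin{notation}
For a finite poset $J$, let $\cc^J=\rep(k[J],\cc)$ be the dg category of
homotopy coherent $J$-diagrams in $\cc$. It is a contravariant functor of $J$.
By P2) we have $(\cc^J)^{J'}\simeq\cc^{J\times J'}$ and
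$\rep(\ca,\cc^J)\simeq\rep(\ca,\cc)^J$. Source and target define a morphism
$$\pi:\cc^{[1]}\longrightarrow\cc\times\cc\,.$$
\end{notation}

Let $\Ar[n]$ be the poset of pairs $(x,y)$ with $0\le x\le y\le n$, ordered
componentwise.

\begin{definition}
Let $S_n\cc\subset\cc^{\Ar[n]}$ consist of the diagrams $X$ such that
$X_{xx}\simeq0$ for all $x$, and the square
$$\xymatrix@R=1.2pc{X_{xy}\ar[r]\ar[d]&X_{xz}\ar[d]\\X_{yy}\ar[r]&X_{yz}}$$
is cocartesian for all $x\le y\le z$.
\end{definition}

By P3) this defines a simplicial object $S_\bullet\cc$ of $\Hmo$, with
$S_0\cc=0$ and $S_1\cc=\cc$. Each $S_n$ preserves products. Moreover
\begin{equation}\label{commute}
\rep(\ca,S_\bullet\cb)\simeq S_\bullet\rep(\ca,\cb)
\end{equation}
naturally in $\ca$ and $\cb$. Indeed, in degree $n$ both sides are the
subcategory of $\rep(\ca\otimes k[\Ar[n]],\cb)$ where the above conditions hold
at every object of $\ca$. In particular
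$S_\bullet(\cc^J)\simeq(S_\bullet\cc)^J$.

\begin{notation}\label{sigma}
Let $\Phi$ be a functor from $\Hmo$ to a pointed cocomplete $\infty$-category,
with $\Phi(0)=\ast$. The identity of $\Phi(S_1\cc)$ extends uniquely to a
simplicial map $(\Delta^1/\partial\Delta^1)\wedge\Phi(\cc)\to\Phi(S_\bullet\cc)$.
In degree $n$ it is the map
$\bigvee_{\ell=1}^n\Phi(\cc)\to\Phi(S_n\cc)$ given by the $n$ surjections
$[n]\to[1]$. We denote its realization by
$$\sigma:\Sigma\Phi(\cc)\longrightarrow|\Phi(S_\bullet\cc)|\,.$$
\end{notation}

\begin{definition}\label{defK}
Define pointed spaces by $W_0(\cc)=\Map(k,\cc)$ and
$W_{r+1}(\cc)=|W_r(S_\bullet\cc)|$. With the maps
$\sigma:\Sigma W_r\to W_{r+1}$ they define the \emph{$K$-theory spectrum}
$$K(\cc)=\colim_r\,\Sigma^{-r}\Sigma^\infty W_r(\cc)\,.$$
We put $K_n=\pi_nK$ and $K^c=K[1]$.
\end{definition}

\begin{remark}\label{classical}
This is Waldhausen's spectrum. Give $\mathsf{Z}^0\rep(\ca,\cb)$ its usual
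Waldhausen structure, with the graded split monomorphisms and the homotopy
equivalences. A strict diagram is in particular a coherent one, so there is a
multisimplicial map
$$N.wS_{n_1}\cdots S_{n_r}\mathsf{Z}^0\rep(\ca,\cb)\longrightarrow
W_0(S_{n_1}\cdots S_{n_r}\rep(\ca,\cb))\,,$$
compatible with the structure maps. Forgetting the quotients and applying P2)
identifies both sides with $\Map(\ca\otimes k[J],\cb)$, where
$J=[n_1-1]\times\dots\times[n_r-1]$. Hence $W_r\simeq|N.wS_\bullet^{(r)}(-)|$;
compare \cite[\S7]{BGT}.
\end{remark}

\section{Split short exact sequences}\label{split}

\begin{definition}\label{defsplit}
A \emph{split short exact sequence} is a diagram
$$\xymatrix{\ca\ar@<-.5ex>[r]_i&\cb\ar@<-.5ex>[l]_R\ar@<-.5ex>[r]_P&
\cc\ar@<-.5ex>[l]_j}$$
in $\Hmo$ with $Ri\simeq\id$, $Pj\simeq\id$, $Pi\simeq0$ and $Rj\simeq0$, such
that $\mathsf{H}^0\rep(\cb,\cb)$ contains a distinguished triangle
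$iR\to\id_{\cb}\to jP\to iR[1]$.
\end{definition}

The split short exact sequences of \cite[\S14]{Tab} are of this kind. There $R$
is right adjoint to $i$, $j$ is right adjoint to $P$, and the triangle is
formed by the counit and the unit.

\begin{example}\label{ex}
\begin{itemize}
\item[a)] Take $\cb=\ca\times\cc$, with the inclusions and projections.
\item[b)] Take $\ca=\cc$ and $\cb=\cc^{[1]}$, with $i(Y)=(0\to Y)$,
$j(X)=(X\to0)$ and $(P,R)=\pi$.
\item[c)] Take $S_{n-1}\cc\to S_n\cc\to\cc$, for $n\ge1$. The morphisms $R$ and
$P$ are the restrictions to $[n-1]$ and $\{n-1,n\}$, and $i$ and $j$ are
induced by the retractions $\min(-,n-1)$ and $\max(-,n-1)$ onto these subsets.
The four identities are clear, and $\min\le\id\le\max$ gives morphisms
$iR\to\id\to jP$. Let $G$ be the cone of the first. Equivalences in $S_n\cc$
are detected on the edges $X_{\ell-1,\ell}$, and $G$ vanishes on all edges but
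the last, so $G\simeq jPG$. Finally $jPG\simeq jP$ because $Pi\simeq0$.
\item[d)] Applying $\rep(-,\cd)$ to a split short exact sequence gives another
one, with $(R^*,i^*,j^*,P^*)$ in place of $(i,R,P,j)$. The triangle is
preserved because $F\mapsto F^*$ is a morphism in $\Hmo$, hence exact.
\end{itemize}
The sequences a) and b) are also split in the sense of \cite{Tab}.
\end{example}

Let $\Phi$ be a functor from $\Hmo$ to pointed spaces or to a cocomplete stable
$\infty$-category.

\begin{definition}
We say that $\Phi$ is \emph{additive} if
$(R,P):\Phi(\cb)\to\Phi(\ca)\times\Phi(\cc)$ is an equivalence for every split
short exact sequence.
\end{definition}

Taking $\ca=\cb=\cc=0$ shows that an additive functor satisfies $\Phi(0)=\ast$.

\begin{lemma}\label{criterion}
If $\Phi$ preserves binary products and inverts $\pi:\cc^{[1]}\to\cc\times\cc$
for every $\cc$, then $\Phi$ is additive.
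\end{lemma}

\begin{proof}
We show that $\Phi$ inverts $(R,P):\cb\to\ca\times\cc$. This morphism has the
right inverse $i\oplus j$, so it suffices to prove that
$\Phi(iR\oplus jP)\simeq\id$. Rotating the triangle gives an arrow
$\delta:jP[-1]\to iR$ with cone $\id_{\cb}$. The zero arrow $\delta_0$ with the
same source and target has cone $iR\oplus jP$. View $\delta$ and $\delta_0$ as
morphisms $\cb\to\cb^{[1]}$. Then $\pi\delta\simeq\pi\delta_0$, and therefore
$\Phi(\delta)\simeq\Phi(\delta_0)$. Now compose with
$\Phi(\mathsf{cone}):\Phi(\cb^{[1]})\to\Phi(\cb)$.
\end{proof}

\begin{lemma}\label{bar}
If $\Phi$ is additive, the edges $X\mapsto X_{\ell-1,\ell}$ induce an
equivalence $\Phi(S_n\cc)\to\Phi(\cc)^n$. If moreover the target of $\Phi$ is
stable, then $\sigma:\Sigma\Phi(\cc)\to|\Phi(S_\bullet\cc)|$ is an equivalence.
\end{lemma}

\begin{proof}
The first claim follows by induction from example~\ref{ex}~c). For the second,
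consider the composite
$$\bigoplus_{\ell=1}^n\Phi(\cc)\longrightarrow\Phi(S_n\cc)
\stackrel{\sim}{\longrightarrow}\Phi(\cc)^n\,,$$
where the first map is that of notation~\ref{sigma}. A surjection $[n]\to[1]$
is bijective on one edge $\{\ell-1,\ell\}$ and constant on the others. Since
$\Phi(S_0\cc)=0$, the composite is the identity matrix. So $\sigma$ is the
realization of a degreewise equivalence.
\end{proof}

\section{Additivity}\label{add}

\begin{notation}
Let $D[m]=[m]\star[m]$ be the set $[1]\times[m]$ with the lexicographic order.
The edgewise subdivision of a simplicial object $Y$ is $\sd\,Y=Y\circ D$. Each
monotone map $\tau:[m]\to[1]$ gives a monotone map
$$b_\tau:[m]\longrightarrow D[m]\,,\qquad x\longmapsto(\tau(x),x)\,.$$
These maps are natural in $([m],\tau)$, that is,
$D(\alpha)\,b_{\tau\alpha}=b_\tau\,\alpha$ for every $\alpha:[l]\to[m]$. We
write $b_0$ and $b_1$ when $\tau$ is constant. For all $x,y\in[m]$ we have
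\begin{equation}\label{ineq}
b_0x\le b_\tau x\qquad\text{and}\qquad b_0y\le b_1x\,.
\end{equation}
\end{notation}

\begin{lemma}\label{front}
For every simplicial space $Y$, the map $b_0^*:|\sd\,Y|\to|Y|$ is an
equivalence.
\end{lemma}

\begin{proof}
The map $\sd\,Y\to Y$ is the diagonal of the bisimplicial map
$Y([p]\star[q])\to Y([p])$. For fixed $p$, this is an augmented simplicial
space with an extra degeneracy, given by repeating the last vertex of $[p]$. So
it becomes an equivalence after realizing in the variable $q$
\cite[Lemma 6.1.3.16]{HTT}.
\end{proof}

Let $\Phi$ be an arbitrary functor from $\Hmo$ to spaces, and let $\cc$ be a dg
category.

\begin{theorem}\label{homotopy}
The map $\pi:|\Phi S_\bullet(\cc^{[1]})|\to|\Phi S_\bullet(\cc\times\cc)|$ is
an equivalence.
\end{theorem}

\begin{proof}
Let $\cz\subset\cc^{[2]}$ consist of the diagrams $X\to0\to Y$, and let
$\zeta:\cz\to\cc^{[1]}$ be the restriction to $\{0,2\}$. Since morphisms to and
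from a zero object are unique, $\pi\zeta:\cz\to\cc\times\cc$ is an equivalence.
It is therefore enough to show that $|\Phi S_\bullet(\zeta)|$ has a right
inverse.

An object of $S_n(\cc^{[1]})$ is an arrow $X\to Y$ in $S_n\cc$, that is, a
diagram of shape $\Ar[n]\times[1]$. For $\tau:[m]\to[1]$ define
$$g_\tau:\Ar[m]\times[1]\longrightarrow\Ar(D[m])\times[1]\,,\qquad
\begin{array}{l}
(x,y;0)\longmapsto(b_0x,b_0y;0)\,,\\
(x,y;1)\longmapsto(b_\tau x,b_\tau y;1)\,.
\end{array}$$
This map is monotone by \eqref{ineq}. Restriction along it sends $X\to Y$ to an
arrow $b_0^*X\to b_\tau^*Y$ in $S_m\cc$, and so defines a morphism
$$h_\tau:(\sd\,S_\bullet(\cc^{[1]}))_m\longrightarrow S_m(\cc^{[1]})\,.$$
The $g_\tau$ are strictly natural in $([m],\tau)$. Hence the $h_\tau$ form a
simplicial homotopy from $h_0=b_0^*$ to $h_1$.

By \eqref{ineq} again, we have
$$(b_0x,b_0y;0)\;\le\;(b_0y,b_0y;0)\;\le\;(b_1x,b_1y;1)\,.$$
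These three terms define a monotone map
$\Ar[m]\times[2]\to\Ar(D[m])\times[1]$, natural in $[m]$, whose restriction to
$\{0,2\}$ is $g_1$. Every object of $S_\bullet(\cc^{[1]})$ vanishes at the
middle term, because its two indices are equal. So $h_1$ factors as
$$\sd\,S_\bullet(\cc^{[1]})\longrightarrow S_\bullet(\cz)
\stackrel{\zeta}{\longrightarrow}S_\bullet(\cc^{[1]})\,.$$

Any functor preserves simplicial homotopies. After applying $\Phi$ and
realizing, $h_1$ is thus homotopic to $b_0^*$, which is an equivalence by
lemma~\ref{front}. Hence $|\Phi S_\bullet(\zeta)|$ has a right inverse.
\end{proof}

\begin{corollary}\label{Kadd}
The functors $W_r$, for $r\ge1$, and $K$ are additive.
\end{corollary}

\begin{proof}
Each $W_r$ preserves binary products, because $W_0$, $S_n$ and realization do.
For $r\ge1$ it inverts $\pi$, by theorem~\ref{homotopy} with $\Phi=W_{r-1}$. So
lemma~\ref{criterion} applies. The claim for $K$ follows from
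$\pi_nK=\colim_r\pi_{n+r}W_r$.
\end{proof}

\begin{remark}\label{omega}
It follows that $\Omega^\infty K^c(\cc)\simeq W_1(\cc)$. Indeed, let $Y$ be a
simplicial space with $Y_0$ contractible, $Y_1$ connected, and
$Y_n\simeq Y_1^n$ through the edges. Then $Y_1\to\Omega|Y|$ is an equivalence
\cite[Proposition 1.5]{Segal}. By lemma~\ref{bar} this applies to
$Y=W_r(S_\bullet\cc)$ for $r\ge1$, and gives $W_r\simeq\Omega W_{r+1}$.
\end{remark}

\section{The universal additive invariant}\label{univ}

\begin{definition}\label{defM}
Let $\Madd$ be the $\infty$-category of functors $G:\Hmo_f^{op}\to\Sp$ such
that
$$(i^*,j^*):G(\cb)\longrightarrow G(\ca)\oplus G(\cc)$$
is an equivalence for every split short exact sequence of finite dg categories.
It is a stable reflective subcategory of the presheaves of spectra
\cite[Proposition 5.5.4.15]{HTT}. We write $L$ for the reflection and put
$$\Ua:\Hmo\longrightarrow\Madd\,,\qquad\Ua(\cb)=L\Sigma^\infty\Map(-,\cb)\,,$$
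where the mapping spaces are pointed by the zero morphism.
\end{definition}

Every $G\in\Madd$ satisfies $G(0)=0$. So for finite $\ca$ the Yoneda lemma
computes the spectrum of morphisms:
\begin{equation}\label{yoneda}
\Hom^{\Sp}(\Ua(\ca),G)\simeq\mathsf{fib}(G(\ca)\to G(0))\simeq G(\ca)\,.
\end{equation}

\begin{lemma}\label{finite}
The functors $(\ca,\cc)\mapsto\ca\times\cc$ and $\cc\mapsto\cc^{[1]}$ preserve
filtered colimits and finite dg categories.
\end{lemma}

\begin{proof}
The product is Morita equivalent to the disjoint union, for which both claims
are clear. The dg category $\cc^{[1]}$ is generated by the arrows $0\to c$ and
$\id_c$, with $c\in\cc$. Computing the morphisms between them gives a natural
Morita equivalence
$$\cc^{[1]}\simeq\cc\otimes k[0\to1]=
\begin{pmatrix}\cc&\cc\\0&\cc\end{pmatrix},$$
and the tensor product preserves colimits. Now let $\cc$ be a finite cell dg
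category with generators $f_t:c_t\to c'_t$. As for any tensor algebra, the
kernel of the composition map
$\bigoplus_c\cc(c,-)\otimes\cc(-,c)\to\cc(-,-)$ is freely generated, as a
graded bimodule, by the elements $f_t\otimes1-1\otimes f_t$. The differential
of each of these involves only the earlier ones. So the diagonal bimodule has a
semi-free resolution with finitely many generators. Putting this resolution in
the upper right corner gives a quasi-equivalent dg category. It is obtained
from $\cc\amalg\cc$ by freely adjoining these generators one at a time, so it
is a finite cell dg category.
\end{proof}

\begin{proposition}\label{Uadd}
The functor $\Ua$ preserves filtered colimits and is additive.
\end{proposition}

\begin{proof}
The first claim holds because finite dg categories are compact. For a split
short exact sequence of finite dg categories,
$(i,j):\Ua(\ca)\oplus\Ua(\cc)\to\Ua(\cb)$ is an equivalence by \eqref{yoneda},
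and hence so is its left inverse $(R,P)$. By lemma~\ref{finite} this applies to
example~\ref{ex}~a) and~b) when $\ca$ and $\cc$ are finite. So the natural maps
$$\Ua(\ca\times\cc)\longrightarrow\Ua(\ca)\oplus\Ua(\cc)\qquad\text{and}\qquad
\Ua(\cc^{[1]})\longrightarrow\Ua(\cc\times\cc)$$
are equivalences for finite $\ca$ and $\cc$. Their sources and targets preserve
filtered colimits, so by P1) they are equivalences for all $\ca$ and $\cc$. We
conclude by lemma~\ref{criterion}.
\end{proof}

\begin{remark}\label{robust}
Only the sequences a) and b) were used in this proof. Suppose that the
condition of definition~\ref{defM} is imposed only on some class of split short
exact sequences of finite dg categories that contains these two families. Then
the resulting functor $\Ua$ is still additive, and \eqref{yoneda} shows that
the resulting category is still $\Madd$.
\end{remark}

\section{Co-representability}\label{corepsec}

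Let $\cb$ be a small dg category. By P2) we have
$\Map(-,\cb)=W_0(\rep(-,\cb))$, so definition~\ref{defK} provides a map of
presheaves on $\Hmo_f$
$$\eta:\Sigma^\infty\Map(-,\cb)\longrightarrow K(\rep(-,\cb))\,.$$

\begin{proposition}\label{ident}
The presheaf $K(\rep(-,\cb))$ belongs to $\Madd$, and $\eta$ induces an
equivalence $\Ua(\cb)\simeq K(\rep(-,\cb))$.
\end{proposition}

\begin{proof}
The first claim follows from corollary~\ref{Kadd} and example~\ref{ex}~d). For
the second, define functors $V_r:\Hmo\to\Madd$ by
$$V_r(\cb)=L\Sigma^\infty W_r(\rep(-,\cb))\,.$$
Then $V_0=\Ua$. Since $L\Sigma^\infty$ preserves colimits, \eqref{commute}
gives $V_{r+1}(\cb)\simeq|V_r(S_\bullet\cb)|$, and the structure map
$\Sigma W_r\to W_{r+1}$ induces the map $\sigma$ of the functor $V_r$. If $V_r$
is additive, then $\sigma:\Sigma V_r\to V_{r+1}$ is an equivalence by
lemma~\ref{bar}, and so $V_{r+1}$ is additive too. Proposition~\ref{Uadd}
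starts the induction. Thus all the transition maps in
$$LK(\rep(-,\cb))\simeq\colim_r\,\Sigma^{-r}V_r(\cb)$$
are equivalences, and $L\eta$ is an equivalence.
\end{proof}

Let $\ca$ be a finite dg category.

\begin{theorem}\label{corep}
There is an equivalence of spectra, natural in $\ca$ and $\cb$,
$$\Hom^{\Sp}(\Ua(\ca),\Ua(\cb)[1])\simeq K^c(\rep(\ca,\cb))\,.$$
On underlying spaces it gives
$$\Map(\Ua(\ca),\Ua(\cb)[1])\simeq|N.wS_\bullet\rep(\ca,\cb)|\,.$$
For every $n\ge0$ it gives isomorphisms
$$\pi_{n+1}\Map(\Ua(\ca),\Ua(\cb)[1])\cong
\pi_0\Map(\Ua(\ca),\Ua(\cb)[-n])\cong K_n(\rep(\ca,\cb))\,.$$
\end{theorem}

\begin{proof}
Apply \eqref{yoneda} to $G=\Ua(\cb)[1]$, which is $K^c(\rep(-,\cb))$ by
proposition~\ref{ident}. The second statement follows from remarks~\ref{omega}
and~\ref{classical}, and the third by taking homotopy groups.
\end{proof}

\section{Comparison with the Quillen model}\label{model}

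This section only matches our definitions with those of \cite{Tab}. There one
starts from a small ordinary category $\dgcat_f$ of finite dg categories. It is
a full subcategory of $\dgcat$, contains the finite cell dg categories up to
isomorphism, and is closed under a Morita fibrant replacement functor $(-)_f$
and a cosimplicial resolution functor $\Gamma^\bullet$. One takes pointed
simplicial presheaves on $\dgcat_f$, performs left Bousfield localizations and
passes to spectra. These operations present presheaves, localization and
stabilization of $\infty$-categories.

The model therefore presents the presheaves of spectra $G$ on $\dgcat_f$ that
invert Morita equivalences, vanish on $0$, and send each split short exact
sequence to a fibre sequence $G(\cc)\to G(\cb)\to G(\ca)$. Here, as in the
description of the fibrant objects in \cite[\S15]{Tab}, split sequences are
taken up to Morita equivalence. The invariant sends $\cb$ to the suspension
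spectrum of $\Map(-,\cb)$.

The maps $i,R,P,j$ give a splitting
$G(\cb)\simeq G(\ca)\oplus G(\cc)\oplus N$. The fibre sequence condition and
the condition of definition~\ref{defM} both say that $N=0$. In view of
remark~\ref{robust}, the two constructions of $\Ua$ then agree by the following
standard lemma; compare \cite{DK} and \cite[Lemma 4.2.2]{HAG}.

\begin{lemma}
The $\infty$-categorical localization of $\dgcat_f$ at the Morita equivalences
is $\Hmo_f$.
\end{lemma}

\begin{proof}
Only full faithfulness needs proof. Fix $\ca\in\dgcat_f$ and consider the
functors from $\dgcat_f$ to spaces
$$H(\cb)=|\Hom_{\dgcat}(\Gamma^\bullet\ca,\cb)|\,,\qquad
H'(\cb)=H(\cb_f)\simeq\Map(\ca,\cb)\,.$$
Let $F$ be a functor to spaces that inverts Morita equivalences. Then
$\Nat(H,F)\simeq\lim_\Delta F(\Gamma^\bullet\ca)\simeq F(\ca)$. Since $F$
inverts $\cb\to\cb_f$, precomposition with $(-)_f$ defines a map
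$\Nat(H,F)\to\Nat(H',F)$. Its two composites with the restriction
$\Nat(H',F)\to\Nat(H,F)$ are equivalences, because $H$ inverts Morita
equivalences between fibrant objects. Hence $\Nat(H',F)\simeq F(\ca)$. As $H'$
itself inverts Morita equivalences, it is the functor co-represented by $\ca$
on the localization.
\end{proof}

\section{Concluding remarks}\label{concl}

The homotopy of theorem~\ref{homotopy} uses only restriction of diagrams and a
zero object. Stability is needed in lemma~\ref{criterion}, where a triangle is
rotated. For this reason the argument does not replace the proofs of
\cite{Wald,Grayson} for arbitrary Waldhausen categories.

We have not discussed the universal localizing invariant of \cite{Tab}, on
which the co-representability theorem does not depend. The construction of the
higher Chern characters in \cite[\S17]{Tab} applies unchanged to
theorem~\ref{corep}.

\end{document}
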